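\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\hh{\mathrm h}
\def\cco{\mathrm{co}}
\def\nn{\mathbf n}
\def\lec{\lesssim}
\def\ve{\varepsilon}
\def\div{\mathop{\rm div}\nolimits}
\def\curl{\mathop{\rm curl}\nolimits}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\ninf}[1]{\Vert #1\Vert_{L^\infty}}
\newcommand{\NORM}[1]{|\!|\!|#1|\!|\!|}

\title[The inviscid limit for log-Lipschitz data]{Uniform bounds and the inviscid limit for the Navier-Stokes equations with Navier boundary conditions and log-Lipschitz data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
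We study the three-dimensional Navier-Stokes equations in the half-space, with Navier boundary conditions, for data which need not be Lipschitz. If the initial velocity is log-Lipschitz and of class $C^{1,\alpha}$ in the horizontal variables, then the strong solutions exist and obey uniform bounds on a time interval independent of the viscosity~$\nu$. The friction coefficient may have either sign and may grow like $\log(1/\nu)$. The solutions converge uniformly to the Euler solution at the rate $\sqrt\nu\log(1/\nu)$, which is optimal under these hypotheses. The log-Lipschitz modulus is the exact threshold: for every weaker modulus of continuity, the uniform tangential bounds fail for a datum with infinitely many conormal derivatives.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior, as $\nu\to0$, of solutions to the Navier-Stokes equations
\begin{equation}\label{NSE}
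\partial_tu^\nu-\nu\Delta u^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=0,\qquad \div u^\nu=0,\qquad u^\nu|_{t=0}=u_0
\end{equation}
in $\Omega=\{(x_\hh,z)\in\RR^2\times\RR_+\}$, subject to the Navier conditions
\begin{equation}\label{navier}
u_3^\nu=0,\qquad \partial_zu^\nu_\hh=2\mu u^\nu_\hh\qquad\text{on }\partial\Omega,
\end{equation}
where $u_\hh=(u_1,u_2)$ and $\mu\in\RR$. The expected limit solves the Euler equations
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \div u=0,\qquad u_3|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0 .
\end{equation}
When \eqref{euler} has a regular solution, convergence in the energy norm is due to Iftimie and Planas~\cite{IP}, and the boundary layer is described in~\cite{GK,IS}. Friction coefficients which grow as $\nu\to0$ are considered in~\cite{De,P,TWZ}. In two dimensions, where there is no vortex stretching, the initial vorticity may be unbounded; see~\cite{De,LNP}.

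In three dimensions, it is a separate question whether strong solutions exist and remain bounded on an interval independent of~$\nu$. Masmoudi and Rousset~\cite{MR} proved this, in general domains, for
\[
(u_0,\nabla u_0)\in H^7_\cco\times(H^6_\cco\cap W^{1,\infty}_\cco).
\]
In the half-space, Ayd{\i}n and Kukavica~\cite{AK1} reduced the assumption to
\begin{equation}\label{AK}
(u_0,\nabla u_0)\in(H^4_\cco\cap W^{2,\infty}_\cco)\times(H^2_\cco\cap L^\infty),
\end{equation}
with $H^1_\cco$ in place of $H^2_\cco$ if $\mu\ge0$; see~\cite{AK2} for the Euler equations. Ayd{\i}n~\cite{A} then showed that three conormal derivatives suffice in an $L^p$ setting. The rates obtained in~\cite{A,AK1} are $\nu^{1/2}$ in $L^2$ and $\nu^{1/5}$ in~$L^\infty$. In all these results, $\mu$ is fixed and $u_0\in L^2\cap W^{2,\infty}_\cco\cap W^{1,\infty}$, and the proofs rest on a uniform Lipschitz bound.

Here we remove the Lipschitz hypothesis and determine how far it can be relaxed. For an arbitrary $\alpha>0$, we assume that $u_0$ is bounded, has finite energy, and
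\begin{equation}\label{ours}
|u_0(x)-u_0(y)|\lec|x-y|\log\frac e{|x-y|}\quad(|x-y|\le1),\qquad \nabla_\hh u_0\in L^\infty_zC^\alpha_\hh,\qquad |\mu|\lec\log\frac e\nu .
\end{equation}
This class contains the classes in~\cite{A,AK1,AK2,MR}. It also contains $f(z)(-\partial_2\psi,\partial_1\psi,0)$, for $\psi\in C_c^\infty(\RR^2)$ and any log-Lipschitz $f$ with bounded support, so the initial vorticity need not even be a measure. Under \eqref{ours}, we obtain a uniform lifespan and uniform bounds (Theorems~\ref{T01} and~\ref{T03}), and the inviscid limit with the optimal rate (Theorem~\ref{T02}). In the opposite direction, Theorem~\ref{T04} shows that no weaker modulus of continuity is allowed, even when all the other conditions in \eqref{AK} hold to every order. The heuristic reason is that a shear layer of thickness $\ve$ and vorticity $L$ can amplify a wave of length $\ve$ by $e^{cLt}$, while finite tangential regularity makes this wave only polynomially small in~$\ve$.

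The proof of the uniform bounds has three parts. First, we introduce vector fields $X_1$ and $X_2$ which are transported, stretched, and diffused like the vorticity. As long as $V_j=X_j\cdot\nabla u^\nu$ are bounded, vortex stretching is linear in the vorticity, and thus $|\nabla u^\nu|\lec\log(e/\nu)$ after a short initial layer. Second, a linear estimate bounds a H\"older norm of $(X_j,V_j)$ by $C\nu^{-Ct}$. This is not uniform, and we do not attempt to close the estimates for a single viscosity. Instead, in the third part, we compare the solutions with viscosities $\nu$ and $2\nu$. They differ by a fixed power of $\nu$ in a weak norm, which compensates for the factor $\nu^{-Ct}$ for a short time. Hence the corresponding $V_j$ differ by a power of $\nu$ as well, and an induction over dyadic viscosities shows that they are bounded.

Regularity along transported vector fields goes back to Chemin~\cite{C}; see~\cite{Du,GS} for three dimensions and~\cite{Da,H} for viscous flows, all with bounded vorticity. The commutator estimate and the cancellation over half-spheres used below are in the spirit of~\cite{BeC}. Estimates with a loss for log-Lipschitz flows originate in~\cite{BaC}, and our comparison of nearby regularizations resembles the argument of Bona and Smith~\cite{BS}. The counterexample combines Grenier's instability scheme~\cite{G}, a profile equation of the type used in~\cite{JMR}, and a superposition of distant solutions as in~\cite{BL}.

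\section{Preliminaries and the Main Results}\label{sec.pre}

Let $Z_1=\partial_1$, $Z_2=\partial_2$, and $Z_3=\frac z{1+z}\partial_z$. The norms of $H^m_\cco$ and $W^{m,\infty}_\cco$ are given by
\[
\nrm f_m^2=\sum_{|\beta|\le m}\nrm{Z^\beta f}_{L^2(\Omega)}^2,\qquad \nrm f_{m,\infty}=\sum_{|\beta|\le m}\nrm{Z^\beta f}_{L^\infty(\Omega)}.
\]
We write $[f]_a$ for the H\"older seminorm of order $a\in(0,1)$, and set $\nrm f_{C^a}=\ninf f+[f]_a$ and
\[
\nrm f_{LL}=\ninf f+\sup_{0<|x-y|\le1}\frac{|f(x)-f(y)|}{|x-y|\log(e/|x-y|)}.
\]
Fix $\alpha\in(0,1)$ and $A\ge1$. Our hypothesis on the datum is
\begin{equation}\label{data}
u_0\in L^2(\Omega),\qquad \div u_0=0,\qquad u_{0,3}|_{\partial\Omega}=0,\qquad \nrm{u_0}_{LL}+\sup_{z\ge0}\nrm{\nabla_\hh u_0(\cdot,z)}_{C^\alpha(\RR^2)}\le A .
\end{equation}
We call $(\nu,\mu)$ \emph{admissible} if
\[
0<\nu\le1\qquad\text{and}\qquad|\mu|\le A\ell,\qquad\text{where }\ell=\log(e/\nu).
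\]
A \emph{strong solution} on $[0,T]$ is a solution in $C([0,T];L^2\cap L^\infty)\cap L^2(0,T;H^1)$ which belongs to $C^\infty((0,T];H^k(\Omega))$ for all~$k$.

\begin{Theorem}[Existence and Uniform Bounds]\label{T01}
There exist $T\in(0,1]$ and $M>0$, depending only on $A$ and $\alpha$, with the following property. If \eqref{data} holds and $(\nu,\mu)$ is admissible, then \eqref{NSE}--\eqref{navier} has a unique strong solution $u^{\nu,\mu}$ on $[0,T]$, and
\begin{equation}\label{main1}
\nrm{u^{\nu,\mu}(t)}_{LL}+\nrm{\nabla_\hh u^{\nu,\mu}(t)}_{C^{\alpha/4}(\partial\Omega)}\le M,\qquad \ninf{\nabla u^{\nu,\mu}(t)}\le M\log\frac e{\nu t}
\end{equation}
for $t\in(0,T]$. Moreover, there are vector fields $X_1,X_2$, tangent to $\partial\Omega$, such that $|X_j-e_j|\le1/10$ and
\begin{equation}\label{main2}
\sup_{[0,T]}\bigl(\nrm{X_j}_{C^{\alpha/4}(\Omega)}+\nrm{X_j\cdot\nabla u^{\nu,\mu}}_{C^{\alpha/4}(\Omega)}\bigr)\le M .
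\end{equation}
If $u_0$ is Lipschitz, then also $\ninf{\nabla u^{\nu,\mu}(t)}\le M(1+|\mu|+\ninf{\nabla u_0})$.
\end{Theorem}

In the next two statements, $T$ is as above and $M$ again depends only on $A$ and~$\alpha$.

\begin{Theorem}[Inviscid Limit]\label{T02}
Assume \eqref{data}. Then \eqref{euler} has a unique solution $u\in L^\infty(0,T;L^2\cap LL)$, and the following hold for admissible $(\nu,\mu)$.
\begin{itemize}
\item[i.] We have
\begin{equation}\label{rate}
\sup_{[0,T]}\ninf{u^{\nu,\mu}-u}\le M\sqrt\nu\,\log\frac e\nu .
\end{equation}
If $u_0$ is Lipschitz, the logarithm may be replaced by $1+|\mu|+\ninf{\nabla u_0}$.
\item[ii.] If $u_0\in H^1$, then $\sup_{[0,T]}\nrm{u^{\nu,\mu}-u}_{L^2}\le M\sqrt\nu\,\nrm{u_0}_{H^1}$.
\item[iii.] If $u_0\not\equiv0$ on $\partial\Omega$, then there is $c>0$ such that, for all small $\nu$, the supremum of the left side of \eqref{rate} over $|\mu|\le A\ell$ is at least $c\sqrt\nu\log(e/\nu)$.
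\end{itemize}
\end{Theorem}

If $\nabla u_0$ is singular only at the boundary, the bounds can be expressed with the fixed fields~$Z_j$.

\begin{Theorem}[Conormal bounds]\label{T03}
Assume \eqref{data} and $|\nabla u_0|\le A\log(e+1/z)$. Then, for admissible $(\nu,\mu)$ and $t\in[0,T]$,
\[
\nrm{u^{\nu,\mu}(t)}_{1,\infty}\le M\qquad\text{and}\qquad|\nabla u^{\nu,\mu}(t,x)|\le M\log(e+1/z).
\]
\end{Theorem}

\begin{Theorem}[Optimality of the logarithm]\label{T04}
Let $\sigma\colon(0,\infty)\to(0,\infty)$ be nondecreasing, with $\sigma(r)/r$ nonincreasing, and suppose that
\begin{equation}\label{sigma}
\limsup_{r\to0}\frac{\sigma(r)}{r\log(1/r)}=\infty .
\end{equation}
Then there exist a divergence-free $u_0$, tangent to $\partial\Omega$, with
\[
(u_0,\nabla u_0)\in(H^m_\cco\cap W^{m,\infty}_\cco)\times H^m_\cco\ \text{ for all }m,\qquad |u_0(x)-u_0(y)|\le\sigma(|x-y|),\qquad|\nabla u_0|\le\frac{\sigma(z)}z,
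\]
and positive sequences $\nu_n\to0$ and $\tau_n\to0$ with the following property. For every $|\mu|\le\nu_n^{-1/4}$, the strong solution $u^{\nu_n,\mu}$ either does not exist on $[0,\tau_n]$ or satisfies
\[
\sup_{[0,\tau_n]}\nrm{\partial_1u^{\nu_n,\mu}}_{L^\infty(\partial\Omega)}>n .
\]
\end{Theorem}

Thus, among conormally smooth data with modulus of continuity $\sigma$, a uniform short-time bound on $\nabla_\hh u^{\nu,\mu}|_{\partial\Omega}$ always holds if and only if $\sigma(r)=O(r\log(1/r))$ as $r\to0$. For the datum in Theorem~\ref{T04}, the bound in $W^{1,\infty}_\cco$ fails, and so do those of~\cite{A,AK1,MR}. We do not claim blow-up or non-convergence for this datum. Concerning the friction, if $u_0\not\equiv0$ on $\partial\Omega$, then \eqref{navier}, uniform convergence, and the gradient bound in \eqref{main1} force $|\mu|=O(\ell)$. We do not prove that this restriction is necessary for the tangential bounds alone.

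We now collect the tools. Except in Section~\ref{sec.opt}, constants depend only on $A$ and $\alpha$ unless stated otherwise, and
\[
\gamma=\alpha/3,\qquad\kappa=\gamma/100 .
\]
A vector field on $\RR^3$ is \emph{symmetric} if its horizontal components are even in $z$ and the vertical one is odd. We extend all velocities symmetrically. Let $\delta$ be the surface measure on $\{z=0\}$, let $\QQ=\nabla\Delta^{-1}\div$ and $\PP=I-\QQ$, and write $\div(a\otimes b)=\partial_k(a_kb)$. Since $\partial_zu_\hh$ jumps by $4\mu u_\hh$ across $\{z=0\}$, the system \eqref{NSE}--\eqref{navier} becomes
\begin{equation}\label{whole}
\partial_tu-\nu\Delta u+\PP\div(u\otimes u)=-4\mu\nu\,\PP(u\delta)\qquad\text{in }\RR^3 .
\end{equation}
By a solution of \eqref{euler}, we mean a continuous, symmetric, divergence-free solution of \eqref{whole} with $\nu=0$.

Let $K_r$ denote any entry of the kernel of $e^{r\Delta}$, $e^{r\Delta}\PP$, or $e^{r\Delta}\QQ$. Recall that
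\begin{equation}\label{K0}
|\nabla^kK_r(y)|\lec(\sqrt r+|y|)^{-3-k},\qquad k\ge0 .
\end{equation}
For $k\ge1$, the kernel $\nabla^kK_r$ has mean zero, and $\nabla^{k-1}\nabla_\hh K_r$ has mean zero on horizontal planes. Hence
\begin{equation}\label{K1}
\begin{split}
\ninf{\nabla^kK_r*f}+\ninf{\nabla^{k-1}K_r*(f\delta)}&\lec r^{-k/2}\ninf f,\\
\ninf{\nabla^kK_r*f}+r^{1/2}\ninf{\nabla^{k-1}\nabla_\hh K_r*(f\delta)}&\lec r^{(a-k)/2}[f]_a .
\end{split}
\end{equation}
We also use the heat kernel characterization of H\"older spaces (see~\cite[Chapter~2]{BCD}),
\begin{equation}\label{K2}
[f]_a\simeq\sup_{r>0}r^{(1-a)/2}\ninf{\nabla e^{r\Delta}f},\qquad f\in L^2+L^\infty,
\end{equation}
and the norm $\nrm f_-=\sup_{r>0}r^{1/4}\ninf{e^{r\Delta}f}$, which is finite on $L^2\cap L^\infty$.

For fixed $\nu$ and $\mu$, the local theory is standard. For a bounded, uniformly continuous datum in $L^2$, a contraction argument for \eqref{whole} in the norm $\sup_t(\nrm u_{L^2\cap L^\infty}+\sqrt t\nrm{\nabla u}_{L^2})$, followed by the regularity theory for the Stokes system, gives a strong solution. It is unique, and it can be continued as long as it remains bounded.

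We shall repeatedly use the Duhamel formula along a trajectory. Let $u$ be bounded and continuous, let $\dot\xi=u(s,\xi)$, and note that $\xi(t)$ may be prescribed arbitrarily. If $\partial_tf-\nu\Delta f=g$, then differentiating $e^{R\Delta}f(s,\xi(s))$, where $R=R(s)=r+\nu(t-s)$, yields
\begin{equation}\label{duh}
e^{r\Delta}f(t,\xi(t))=e^{R(t_0)\Delta}f(t_0,\xi(t_0))+\int_{t_0}^te^{R\Delta}\bigl(g+\dot\xi(s)\cdot\nabla f\bigr)(s,\xi(s))\,ds .
\end{equation}

\begin{Lemma}\label{L01}
Suppose also that $\div u=0$ and $|\nabla u|\le L$. If $f\in L^\infty(t_0,t;C^\gamma)$ solves $\partial_tf+u\cdot\nabla f-\nu\Delta f=g$ in $\RR^3$, then for $k=1,2$ and $r>0$,
\[
\ninf{\nabla^ke^{r\Delta}f(t)}\lec r^{\frac{\gamma-k}2}[f(t_0)]_\gamma+\int_{t_0}^t\Bigl(\ninf{\nabla^ke^{R\Delta}g}+LR^{\frac{\gamma-k}2}[f]_\gamma\Bigr)ds .
\]
\end{Lemma}

\begin{proof}
Apply \eqref{duh} to $\nabla^kf$. The drift term is $\div((u-u(\xi))\otimes(f-f(\xi)))$, and the tensor is bounded at $\xi+y$ by $L[f]_\gamma|y|^{1+\gamma}$. It remains to integrate this against $k+1$ derivatives of the Gaussian.
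\end{proof}

\begin{Lemma}\label{L02}
If $\div u=0$, $\nabla u\in L^2\cap L^\infty(\RR^3)$, and $X\in C^\gamma$, then
\[
[\QQ(X\cdot\nabla u)]_\gamma+[\PP(X_k\nabla u_k)]_\gamma\lec\ninf{\nabla u}[X]_\gamma .
\]
\end{Lemma}

\begin{proof}
Apply $\nabla e^{r\Delta}$ and evaluate at $x$. Since $\QQ\partial_ku=0$ and $\PP\nabla u_k=0$, we may replace $X$ by $X-X(x)$. By \eqref{K0}, the result is $O(r^{(\gamma-1)/2}\ninf{\nabla u}[X]_\gamma)$, and we use~\eqref{K2}.
\end{proof}

From here on, we write $u=u^{\nu,\mu}$, $\omega=\curl u$, and $D=\partial_t+u\cdot\nabla-\nu\Delta$. Let $t_\nu=c_0\nu^{11}$ and $M_0$ be as in Proposition~\ref{P.Ini} below. For $j=1,2$, we define $X_j$ and $V_j$ on $\RR^3$ by
\begin{equation}\label{X}
X_j=e_j\ \text{ for }t\le t_\nu,\qquad DX_j=X_j\cdot\nabla u\ \text{ for }t>t_\nu,\qquad V_j=X_j\cdot\nabla u .
\end{equation}
By linear parabolic theory, $X_j-e_j$ is continuous in time with values in $W^{2,p}(\RR^3)$, for $2\le p<\infty$. The field $X_j$ is symmetric, so that $X_{j,3}=0$ and $\partial_zX_{j,\hh}=0$ on $\partial\Omega$, and it is smooth on $\overline\Omega$ for $t>t_\nu$. Also, $D\div X_j=0$, whence $\div X_j=0$. The quantity to be controlled is
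\[
N(t)=\ninf{u(t)}+\ninf{V_1(t)}+\ninf{V_2(t)} .
\]
Our bootstrap hypothesis is that the strong solution exists on $[0,t_1]$ and
\begin{equation}\label{boot}
N\le M_0+1\ \text{ on }[0,t_1],\qquad t_1\le T_0=\frac1{10(M_0+1)} .
\end{equation}
Primes indicate quantities associated with a second pair $(\nu',\mu')$ and the same datum.

\begin{Proposition}[A priori estimates]\label{P.Ap}
There exists $T_1=T_1(A,\alpha)\in(0,T_0]$ with the following property. Let $(\nu,\mu)$ and $(\nu',\mu')$ be admissible, with $\nu\le\nu'\le2\nu$, and let both solutions satisfy \eqref{boot} with $t_1\le T_1$. Then, on $[0,t_1]$,
\begin{align}
[X_j]_\gamma+[V_j]_\gamma&\lec\nu^{-\kappa},\label{ap1}\\
\nu^{-1/4}\nrm{u-u'}_-+\ninf{u-u'}&\lec\nu^{1/2-\kappa},\label{ap2}\\
\ell\ninf{X_j-X_j'}+\ninf{V_j-V_j'}&\lec\nu^{24\kappa}.\label{ap3}
\end{align}
\end{Proposition}

Sections~\ref{sec.ini}--\ref{sec.dif} treat, in turn, the initial layer, the full gradient, the derivatives along $X_j$, and the difference of two solutions. Proposition~\ref{P.Ap} and Theorems~\ref{T01} and~\ref{T03} are deduced in Section~\ref{sec.apri}. Theorems~\ref{T02} and~\ref{T04} are proven in Sections~\ref{sec.main} and~\ref{sec.opt}.

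\section{Initial Layer Estimates}\label{sec.ini}

We begin with an interval so short that $u$ is a perturbation of the heat flow.

\begin{Proposition}\label{P.Ini}
There are $c_0\in(0,1]$ and $M_0>0$ such that, for admissible $(\nu,\mu)$, the strong solution exists on $[0,t_\nu]$, where $t_\nu=c_0\nu^{11}$, and satisfies there
\begin{gather}
\ninf u+\nrm{\partial_1u}_{C^\gamma}+\nrm{\partial_2u}_{C^\gamma}\le M_0,\qquad\ninf{u-u_0}\lec\nu,\label{ini1}\\
|\nabla(u-e^{\nu t\Delta}u_0)|\lec1+|\mu|\min\{1,\sqrt\nu/|z|\},\qquad\ninf{\nabla u}\lec\log\frac e{\nu t}.\label{ini2}
\end{gather}
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{P.Ini}]
Apply the inequality $\ninf{\nabla_\hh f}\lec\ninf f^{\alpha/(1+\alpha)}[\nabla_\hh f]_\alpha^{1/(1+\alpha)}$ on $\RR^2$ to $f=u_0(\cdot,z_1)-u_0(\cdot,z_2)$. Since $\gamma<\alpha/(1+\alpha)$, we get $\nrm{\nabla_\hh u_0}_{C^\gamma(\RR^3)}\lec1$.

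With $\tau=\nu t\le c_0\nu^{12}$, we have $u=e^{\tau\Delta}u_0+I_1+I_2$, where
\[
I_1=-\frac1\nu\int_0^\tau e^{r\Delta}\PP\div(u\otimes u)(t-r/\nu)\,dr,\qquad I_2=-4\mu\int_0^\tau e^{r\Delta}\PP(u\delta)(t-r/\nu)\,dr .
\]
By \eqref{K1} and interpolation,
\[
\nrm{I_1}_{C^{1/2}}\lec\nu^{-1}\tau^{1/2}\sup_t\nrm u_{C^{1/2}}^2,\qquad\nrm{I_2}_{C^{1/2}}\lec|\mu|\tau^{1/4}\sup_t\ninf u .
\]
Both prefactors are $O(c_0^{1/4}\nu)$. For small $c_0$, the Duhamel map is therefore a contraction on a ball of radius $O(1)$ in $L^\infty(0,t_\nu;C^{1/2})$. Bounded mild solutions are unique, so the strong solution exists on $[0,t_\nu]$, with $\nrm u_{C^{1/2}}\lec1$ and $\ninf{u-u_0}\lec\nu$.

Next, the second line of \eqref{K1}, with $a=1/2$ and $k=1,2$, gives
\[
\nrm{\nabla I_1}_{C^\gamma}+\nrm{\nabla_\hh I_2}_{C^\gamma}\lec(\nu^{-1}+|\mu|)\int_0^\tau r^{-3/4-\gamma/2}\,dr\lec\nu^{-1}\tau^{1/12}\le1,
\]
which proves \eqref{ini1}. In $\partial_zI_2$, we write $\PP=I-\QQ$. Since $u_3\delta=0$, the expression $\partial_ze^{r\Delta}\QQ(u\delta)$ is a sum of terms $\nabla_\hh K_r*(u\delta)$, and its contribution is bounded as above. The remaining part is at most
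\[
C|\mu|\int_0^\tau|z|r^{-3/2}e^{-z^2/4r}\,dr\lec|\mu|\min\{1,\sqrt\tau/|z|\}.
\]
Finally, $\ninf{\nabla e^{\tau\Delta}u_0}\lec\log(e/\tau)$ because $u_0$ is log-Lipschitz.
\end{proof}

\section{Normal Derivative Estimates}

The bound on $V_1$ and $V_2$ controls the derivative in the remaining direction, up to a logarithm.

\begin{Proposition}\label{P.Nor}
Under \eqref{boot}, we have on $(0,t_1]$
\begin{equation}\label{nor1}
|X_j-e_j|\le\tfrac1{10},\qquad|\nabla u|\lec1+|\omega|,\qquad|\omega\cdot\nabla u|\lec|\omega|,
\end{equation}
and
\begin{equation}\label{nor2}
\ninf{\nabla u(t)}\lec1+|\mu|+\ninf{\nabla u(t_\nu)}\lec\ell,\qquad t_\nu\le t\le t_1 .
\end{equation}
In particular, $\int_0^t\ninf{\nabla u}\,ds\lec1+\ell t$.
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{P.Nor}]
The first inequality follows from the maximum principle for \eqref{X}. At a given point, let $\tau_1,\tau_2$ be an orthonormal basis of the plane spanned by $X_1,X_2$, and let $\nn$ be its unit normal. Then $|\partial_{\tau_i}u|\lec1$. Consequently,
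\[
\nn\cdot\partial_\nn u=-\tau_1\cdot\partial_{\tau_1}u-\tau_2\cdot\partial_{\tau_2}u\qquad\text{and}\qquad\omega\cdot\nn=\pm(\tau_2\cdot\partial_{\tau_1}u-\tau_1\cdot\partial_{\tau_2}u)
\]
are bounded, while $|\tau_i\cdot\partial_\nn u-\nn\cdot\partial_{\tau_i}u|\le|\omega|$. This gives $|\nabla u|\lec1+|\omega|$ and
\[
|\omega\cdot\nabla u|\lec|\omega|+|\omega\cdot\nn|(1+|\omega|)\lec|\omega| .
\]
Thus $D|\omega|\le C|\omega|$ in $\Omega$. On $\partial\Omega$, we have $\nn=\pm e_3$, so that $|\omega_3|\lec1$, and \eqref{navier} gives $|\omega_\hh|=2|\mu||u|\lec|\mu|$. The maximum principle in $\Omega$ and \eqref{ini2} now imply \eqref{nor2} and the last assertion.
\end{proof}

\section{Tangential Derivative Estimates}

We turn to the H\"older norms of $X_j$ and $V_j$. It is essential that the growth rate below is linear in~$\ell$.

\begin{Proposition}\label{P.Tan}
Under \eqref{boot}, we have on $[0,t_1]$
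\begin{equation}\label{tan}
[X_j]_\gamma+[V_j]_\gamma+\nu^{\frac{1-\gamma}2}\ninf{\nabla X_j}+\nu^{1-\frac\gamma2}\ninf{\nabla^2X_j}\lec e^{C\ell t}.
\end{equation}
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{P.Tan}]
By \eqref{ini1}, we may assume $t>t_\nu$, where $|\nabla u|+|\mu|\lec\ell$. We omit the index $j$ and set
\[
Y=\omega\times X=X\cdot\nabla u-X_k\nabla u_k,\qquad W=\PP Y,\qquad E=\ell[X]_\gamma+[W]_\gamma .
\]
Then $W(t_\nu)=\partial_ju(t_\nu)$ and
\begin{equation}\label{VW}
V=W+\PP(X_k\nabla u_k)+\QQ(X\cdot\nabla u).
\end{equation}
Since $X_3=0$ on $\partial\Omega$, the field $V$ is continuous across $\partial\Omega$, and hence Lipschitz. By \eqref{VW} and Lemma~\ref{L02}, $E$ is bounded on $[t_\nu,t_1]$, and $[V]_\gamma\lec E$.

\medskip\noindent\texttt{Step~1.} The equation for $W$.

Braces denote derivatives computed separately in the two open half-spaces. There, $D\omega=\omega\cdot\nabla u$ and $DX=X\cdot\nabla u$. Since $Ba\times b+a\times Bb=-B^T(a\times b)$ for a trace-free matrix $B$, we obtain
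\[
\{DY\}+Y_k\nabla u_k=-2\nu\{\partial_k\omega\}\times\partial_kX .
\]
We compute the singular terms on $\{z=0\}$. The transport term has none, since $u_3=0$ there. The field $Y$ is symmetric, and the boundary conditions for $u$ and $X$ give
\[
Y_3=-2\mu X\cdot u,\qquad\partial_zY_\hh=2\mu(Y_\hh+u_\hh\partial_zX_3)\qquad\text{at }z=0^+ .
\]
Therefore,
\[
\Delta Y=\{\Delta Y\}+4\mu\bigl(Y_\hh+u_\hh\partial_zX_3+\nabla_\hh(X\cdot u),\,0\bigr)\delta-4\mu\nabla\bigl((X\cdot u)\delta\bigr).
\]
Also, $\nabla X$ is continuous and $\omega$ jumps by $4\mu\,e_3\times u$, so that
\[
\{\partial_k\omega\}\times\partial_kX=\partial_k(\omega\times\partial_kX)-\omega\times\Delta X-4\mu\bigl((e_3\times u)\times\partial_zX\bigr)\delta .
\]
It follows that, up to a gradient, $DY+Y_k\nabla u_k=\nu G$ in $H^{-2}(\RR^3)$, where
\[
G=-2\partial_k(\omega\times\partial_kX)+2\omega\times\Delta X+b\delta,\qquad|b|\lec\ell(|\nabla X|+\ell).
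\]
Now we apply $\PP$. The part $\nabla\phi=Y-W$ does not contribute, since $u\cdot\nabla\nabla\phi+\partial_k\phi\nabla u_k=\nabla(u\cdot\nabla\phi)$. Moreover, $\QQ(u\cdot\nabla W)=\QQ(W\cdot\nabla u)$, as both fields are divergence-free. Hence
\begin{equation}\label{W}
DW=\QQ(W\cdot\nabla u)-\PP(W_k\nabla u_k)+\nu\PP G .
\end{equation}

\medskip\noindent\texttt{Step~2.} The estimate for $E$.

We apply Lemma~\ref{L01} to $DX=V$, using \eqref{K1} and $[X(t_\nu)]_\gamma=0$. By \eqref{K2}, and then by letting $r\to0$, we get
\begin{equation}\label{Xk}
[X(t)]_\gamma\lec\int_{t_\nu}^tE\,ds,\qquad\ninf{\nabla^kX(t)}\lec\int_{t_\nu}^t(\nu(t-s))^{\frac{\gamma-k}2}E(s)\,ds,\quad k=1,2 .
\end{equation}
By \eqref{K1},
\[
\ninf{\nabla e^{R\Delta}\PP G}\lec\ell R^{-1}(\ninf{\nabla X}+\ell)+\ell R^{-1/2}\ninf{\nabla^2X}.
\]
Lemmas~\ref{L01} and~\ref{L02}, applied to \eqref{W}, and the inequality $R\ge\max\{r,\nu(t-s)\}$ thus give
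\[
[W(t)]_\gamma\lec1+\ell\int_{t_\nu}^t[W]_\gamma\,ds+\nu\ell\int_{t_\nu}^t\left(\frac{\ninf{\nabla X}+\ell}{(\nu(t-s))^{(1+\gamma)/2}}+\frac{\ninf{\nabla^2X}}{(\nu(t-s))^{\gamma/2}}\right)ds .
\]
We insert \eqref{Xk}. In each of the two resulting double integrals, the exponents lie in $(-1,0)$ and add up to $-1$. Hence the powers of $\nu$ cancel, and the integral over the intermediate time is a constant. The remaining term is $O(\ell^2\nu^{(1-\gamma)/2})=O(1)$. We conclude that
\[
E(t)\lec1+\ell\int_{t_\nu}^tE\,ds,
\]
so $E\lec e^{C\ell t}$. Together with \eqref{Xk}, this proves \eqref{tan}.
\end{proof}

\section{Difference Estimates}\label{sec.dif}

In this section, we compare two solutions whose viscosities differ by a factor of at most two.

\begin{Proposition}\label{P.Dif}
Let $(\nu,\mu)$ and $(\nu',\mu')$ be admissible, with $\nu\le\nu'\le2\nu$, and let both solutions satisfy \eqref{boot}. Then $w=u-u'$ satisfies, on $[0,t_1]$,
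\begin{align}
\nu^{-1/4}\nrm w_-+\ninf w&\lec\ell\nu^{1/2}e^{C\ell t},\label{dif1}\\
\ell\ninf{X_j-X_j'}+\ninf{V_j-V_j'}&\lec\ell^2\nu^{\gamma/4}e^{C\ell t}.\label{dif2}
\end{align}
\end{Proposition}

Subtracting the equations \eqref{whole}, we find
\begin{equation}\label{w}
\partial_tw-\nu\Delta w+\PP\div(u\otimes w+w\otimes u')=\nu\PP(\div S+b\delta),\qquad w(0)=0,
\end{equation}
where
\begin{equation}\label{Sb}
S=(1-\nu'/\nu)\nabla u',\qquad b=-4\mu u+4\mu'(\nu'/\nu)u' .
\end{equation}
With $\tilde u=u-u(s,\xi(s))$ and $\tilde u'=u'-u'(s,\xi(s))$, the formula \eqref{duh} and $\div w=0$ give
\begin{equation}\label{duhw}
\begin{gathered}
e^{r\Delta}w(t,\xi(t))=e^{R(t_0)\Delta}w(t_0,\xi(t_0))+\int_{t_0}^t(\mathcal F-\mathcal N)\,ds,\\
\mathcal F=\nu e^{R\Delta}\PP(\div S+b\delta)(s,\xi(s)),\qquad\mathcal N=e^{R\Delta}\PP\div(\tilde u\otimes w+w\otimes\tilde u')(s,\xi(s)).
\end{gathered}
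\end{equation}
By \eqref{K1},
\begin{equation}\label{F}
|\mathcal F|\lec\nu R^{-1/2}(\ninf S+\ninf b).
\end{equation}
The following lemma does not use the particular form \eqref{Sb}.

\begin{Lemma}\label{L.Dif}
Let $u,u'\in L^\infty(0,t_1;L^2\cap L^\infty)$ be continuous and divergence-free, and let $L=\ninf{\nabla u}+\ninf{\nabla u'}$ be integrable in time. If $w=u-u'$ solves \eqref{w}, then
\[
\nrm{w(t)}_-\lec\nu^{3/4}\exp\Bigl(C\int_0^tL\,ds\Bigr)\sup_{\tau\le t}\int_0^\tau\frac{\ninf S+\ninf b}{(\tau-s)^{1/4}}\,ds .
\]
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L.Dif}]
We have $w=e^{\rho^2\Delta}w-\int_0^{\rho^2}\div\nabla e^{r\Delta}w\,dr$ and $\ninf{\nabla e^{r\Delta}w}\lec r^{-3/4}\nrm w_-$. Therefore $|\int w\psi|\lec\rho^{-1/2}\nrm w_-(\nrm\psi_{L^1}+\rho\nrm{\nabla\psi}_{L^1})$ for every $\rho>0$. Applying this with $2^i\rho$, $i\ge0$, to the pieces of a dyadic partition of $\psi$, we obtain
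\begin{equation}\label{dual}
\Bigl|\int w(x+y)\psi(y)\,dy\Bigr|\lec\rho^{-1/2}\nrm w_-\qquad\text{if}\quad|\psi|+(\rho+|y|)|\nabla\psi|\le(\rho+|y|)^{-3}.
\end{equation}
By \eqref{K0}, the functions $\nabla K_R(y)\tilde u(\xi+y)$ and $\nabla K_R(y)\tilde u'(\xi+y)$ satisfy this condition with $\rho=\sqrt R$, up to a factor $CL$. Thus $|\mathcal N|\lec LR^{-1/4}\nrm w_-$. We multiply \eqref{duhw}, with $t_0=0$, by $r^{1/4}$, take the supremum in $r$ and $\xi(t)$, and use \eqref{F} and the Gronwall inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.Dif}]
By \eqref{ini2} and \eqref{nor2}, we have $|S|+|b|\lec\log(e/(\nu t))$. Lemma~\ref{L.Dif} and Proposition~\ref{P.Nor} then give the bound on $\nrm w_-$. For $t\le t_\nu$, we have $\ninf w\lec\nu$ by \eqref{ini1}, while for $t\ge t_\nu$,
\[
\ninf w\le\ninf{e^{\nu\Delta}w}+C\sqrt\nu\,\ninf{\nabla w}\lec\nu^{-1/4}\nrm w_-+\sqrt\nu\,\ell .
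\]
This proves \eqref{dif1}. Next, omitting $j$,
\[
D(X-X')=1_{t>t_\nu}V-1_{t>t_{\nu'}}V'-w\cdot\nabla X'+(\nu-\nu')\Delta X' .
\]
Since $t_{\nu'}\lec\nu$, the maximum principle, \eqref{tan}, and \eqref{dif1} yield
\begin{equation}\label{dX}
\ninf{X-X'}\lec\int_0^t\ninf{V-V'}\,ds+\ell\nu^{\gamma/2}e^{C\ell t}.
\end{equation}
On the other hand, $V-V'=(X-X')\cdot\nabla u+\div(X'\otimes w)$, and the first term vanishes for $t\le t_\nu$. We apply $e^{r\Delta}$ with $r=\sqrt\nu$, and estimate the error by the H\"older seminorms, to get
\[
\ninf{V-V'}\lec\ell\ninf{X-X'}+\nu^{-1/4}\ninf w+\nu^{\gamma/4}([V]_\gamma+[V']_\gamma)\lec\ell\ninf{X-X'}+\ell\nu^{\gamma/4}e^{C\ell t}.
\]
Substituting this in \eqref{dX} and using the Gronwall inequality, we obtain \eqref{dif2}.
\end{proof}

\section{Concluding the a~priori estimates and the proofs of Theorems~\ref{T01} and~\ref{T03}}\label{sec.apri}

Choose $T_1\le T_0$ so that $CT_1\le\kappa/2$ for the constants in the exponents of \eqref{tan}, \eqref{dif1}, and \eqref{dif2}. Then $\ell^2e^{C\ell t}\lec\nu^{-\kappa}$ for $t\le T_1$. Since $\gamma/4=25\kappa$, Proposition~\ref{P.Ap} follows.

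\begin{proof}[Proof of Theorem~\ref{T01}]
Under the hypotheses of Proposition~\ref{P.Ap}, we have
\begin{equation}\label{NN}
N(t)\le N'(t)+C_1\nu^{24\kappa},
\end{equation}
with $C_1=C_1(A,\alpha)$. Fix $\nu_*\in(0,1/2]$ such that $C_1\nu_*^{24\kappa}/(1-2^{-24\kappa})\le1/2$, and set $T=\min\{T_1,t_{\nu_*}\}$. We claim that, for every admissible pair, the solution exists on $[0,T]$ and
\begin{equation}\label{ind}
\sup_{[0,T]}N\le M_0+C_1\sum_{i\ge0,\ 2^i\nu<\nu_*}(2^i\nu)^{24\kappa}\le M_0+\frac12 .
\end{equation}
We use induction on the number of terms in the sum. If there are none, then $T\le t_\nu$, and Proposition~\ref{P.Ini} applies. Otherwise, the claim holds for $(\nu',\mu')=(2\nu,0)$. On any interval $[0,t_1]\subseteq[0,T]$ on which $u$ exists and $N\le M_0+1$, the inequality \eqref{NN} gives the better bound in \eqref{ind}. Now, $N\le M_0$ on $[0,t_\nu]$, the function $N$ is continuous for $t>0$, and bounded solutions can be continued. Hence the claim holds for $(\nu,\mu)$.

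All the preceding estimates are thus valid on $[0,T]$. The two bounds on $\ninf{\nabla u}$ in the theorem follow from \eqref{ini2} and \eqref{nor2}. For the remaining bounds, let $h=|x-y|\le1$. If $h^4\le\nu$, set $(\nu',\mu')=(\nu,\mu)$, and otherwise set $(\nu',\mu')=(h^4,0)$. Summing \eqref{ap2} and \eqref{ap3} over dyadic viscosities between $\nu$ and $\nu'$, we have in both cases
\[
\ninf{u-u'}\lec h,\qquad\ninf{X_j-X_j'}+\ninf{V_j-V_j'}\lec h^{96\kappa}.
\]
Since $\nu'\ge h^4$, \eqref{ap1} shows that $X_j'$ and $V_j'$ vary by $O(h^{\gamma-4\kappa})=O(h^{96\kappa})$ between $x$ and $y$. As $96\kappa>\alpha/4$, we obtain \eqref{main2}. Similarly, $|u'(x)-u'(y)|\lec h\log(e/h)$. This follows from \eqref{nor2} if $t\ge t_{\nu'}$, and from \eqref{ini2} and $\nrm{e^{r\Delta}u_0}_{LL}\lec1$ otherwise. Thus $\nrm u_{LL}\lec1$. Finally, $V_j=X_{j,\hh}\cdot\nabla_\hh u$ on $\partial\Omega$, and solving this system for $\nabla_\hh u$ completes the proof of \eqref{main1}.
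\end{proof}

\begin{proof}[Proof of Theorem~\ref{T03}]
The average of $\log(e+1/|\cdot|)$ over any interval centered at $z$ is $O(\log(e+1/|z|))$, and so the same bound holds for $|\nabla e^{\nu t\Delta}u_0|$. Also, $\ell\min\{1,\sqrt\nu/z\}\lec\log(e+1/z)$, as one sees by separating the cases $z\le\nu^{1/4}$ and $z>\nu^{1/4}$. By \eqref{ini2}, the gradient bound holds for $t\le t_\nu$, and
\[
|\omega(t_\nu)|\lec\min\{\ell,\log(e+1/z)\}\lec\Phi(z):=\log\Bigl(e+\frac1{z+\sqrt\nu}\Bigr).
\]
The log-Lipschitz bound gives $|u_3|\lec(z+\sqrt\nu)\Phi$. Since $|\partial_z^k\Phi|\le(z+\sqrt\nu)^{-k}$ for $k=1,2$, we have $|D\Phi|\lec\Phi$. Recall that $D|\omega|\le C|\omega|$ in $\Omega$ and $|\omega|\lec\ell\lec\Phi(0)$ on $\partial\Omega$. Comparison with $Ce^{Ct}\Phi$ and \eqref{nor1} yield $|\nabla u|\lec\Phi$ for $t\ge t_\nu$.

In particular, $Z_3u$ is bounded. By \eqref{main2}, $|X_{j,3}|\lec\min\{1,z^{\alpha/4}\}$. Hence $X_{j,\hh}\cdot\nabla_\hh u=V_j-X_{j,3}\partial_zu$ is bounded, and so is $\nabla_\hh u$.
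\end{proof}

\section{Proof of Theorem~\ref{T02}}\label{sec.main}

The estimate \eqref{ap2} already implies convergence. To remove the loss $\nu^{-\kappa}$, we use that, slightly above the viscous scale, the solution is nearly the sum of a bounded linear field and a shear flow.

\begin{Proposition}\label{P.Rate}
Let $(\nu,\mu)$ and $(\nu',\mu')$ be admissible, with $\nu\le\nu'\le2\nu$. Let $w=u-u'$, and let $\nn$ be the unit normal to $X_1$ and $X_2$. Then $|w\cdot\nn|\lec\sqrt\nu$ on $[t_\nu,T]$, and the term $\mathcal N$ in \eqref{duhw}, with $r=0$, satisfies
\begin{equation}\label{Nsharp}
|\mathcal N(s)|\lec\ninf{w(s)}+\sqrt\nu\log\frac e{t-s},\qquad t_\nu\le s<t\le T .
\end{equation}
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{P.Rate}]
Fix $s$ and a point $x_0=\xi(s)$, and regard all fields as functions of $y=x-x_0$. Let $\Pi$ be the plane spanned by $X_j(x_0)$, and write $\nn=\nn(x_0)$. Let $B$ be the ball $|y|\le\rho$, where $\rho=\nu^{1/2-6\kappa}$. By \eqref{ap2},
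\begin{equation}\label{low}
\rho^{-1/2}\nrm w_-\lec\nu^{1/2+2\kappa}.
\end{equation}

\noindent\texttt{Step~1.} The structure of the flow in $B$.

Let $\mathcal A$ be the trace-free matrix such that $\mathcal AX_j(x_0)=V_j(x_0)$ and $\mathcal A\nn$ is parallel to $\nn$. Then $|\mathcal A|\lec1$. Since $\kappa\le1/300$, \eqref{ap1} shows that the oscillation of $X_j$ and $V_j$ on $B$ is $O(\nu^{47\kappa})$. Moreover, by \eqref{ap3},
\begin{equation}\label{Xw}
|X_j\cdot\nabla w|=|V_j-V_j'-(X_j-X_j')\cdot\nabla u'|\lec\nu^{24\kappa}.
\end{equation}
Let $\phi$ be any of the divergence-free fields $\tilde u-\mathcal Ay$, $\tilde u'-\mathcal Ay$, and $w$. Using $|\nabla u|+|\nabla u'|\lec\ell$, we see that the derivatives of $\phi$ along $\Pi$ are $O(\nu^{24\kappa})$ in $B$. By incompressibility, so is the full gradient of $\phi\cdot\nn$. Comparing $w\cdot\nn$ with a smooth average over $B$, and using \eqref{dual} and \eqref{low}, we get
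\[
|w\cdot\nn|\lec\nu^{1/2+2\kappa}+\nu^{24\kappa}\rho\lec\nu^{1/2+2\kappa}\qquad\text{in }B,
\]
which gives the first assertion. Define $f_1$, $f_2$, and $g$ by restricting the three fields $\phi$ to the line $\RR\nn$ and projecting their values onto $\Pi$. Then $|g|\le\ninf w$, and in $B$,
\begin{gather*}
\tilde u=\mathcal Ay+f_1(y\cdot\nn)+O(\nu^{24\kappa}|y|),\qquad\tilde u'=\mathcal Ay+f_2(y\cdot\nn)+O(\nu^{24\kappa}|y|),\\
w=g(y\cdot\nn)+O(\nu^{1/2+2\kappa}).
\end{gather*}
With \eqref{ap2}, it follows that $\Theta=\tilde u\otimes w+w\otimes\tilde u'$ satisfies
\begin{equation}\label{Theta}
\Theta=(f_1\otimes g+g\otimes f_2)+(\mathcal Ay\otimes g+g\otimes\mathcal Ay)+O(\ell\nu^{1/2+2\kappa}|y|)\qquad\text{in }B .
\end{equation}

\noindent\texttt{Step~2.} The estimate for $\mathcal N$.

The term $\mathcal N$ is the integral of $\Theta$ against $\nabla K_R$, where $R=\nu(t-s)\le\rho^2$. Split $K_R=\chi K_R+(1-\chi)K_R$, where $\chi$ is a cutoff at scale $\rho$, supported in $B$ and equal to $1$ for $|y|\le\rho/2$. By \eqref{dual} and \eqref{low}, the second part contributes $O(\ell\nu^{1/2+2\kappa})$. In the first part, we insert \eqref{Theta}. Since $\int|y||\nabla(\chi K_R)|\,dy\lec\log(e/R)$, the error term contributes $O(\sqrt\nu\log(e/(t-s)))$. The tensors $f_1\otimes g$ and $g\otimes f_2$ are divergence-free, because their factors depend only on $y\cdot\nn$ and take values in $\Pi$. Hence they contribute nothing.

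The remaining terms are integrals of $g(y\cdot\nn)$ against $y_i\partial_j(\chi K_R)$, with bounded coefficients. It thus suffices to show that
\[
\int_{-\rho}^\rho\Bigl|\int_{y\cdot\nn=\zeta}y_i\partial_j(\chi K_R)\,dS\Bigr|\,d\zeta\lec1 .
\]
By \eqref{K0}, removing $\chi$ changes the inner integral by $O(1/\rho)$. After rescaling, we need to check that $\zeta\mapsto\int_{y\cdot\nn=\zeta}y_i\partial_jK_1\,dS$ is integrable on $\RR$, uniformly in $\nn$. It is bounded, by \eqref{K0}. For $|y|\ge1$, the kernel $K_1$ differs from a constant multiple $H$ of a second derivative of $1/|y|$ by a function which decays rapidly together with its derivatives. The function $k=y_i\partial_jH=\partial_j(y_iH)-H\partial_jy_i$ is even and homogeneous of degree $-3$. It has mean zero on the unit sphere, being a sum of derivatives of functions homogeneous of degree $-2$. Its integral over any half-sphere therefore vanishes. By radial projection, its integral over the plane $y\cdot\nn=\zeta\neq0$ equals $1/|\zeta|$ times such an integral, and so it is zero. This proves \eqref{Nsharp}.
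\end{proof}

\begin{proof}[Proof of Theorem~\ref{T02}]
We use \eqref{duhw} with $r=0$ and $t_0=t_\nu$. Since $|w|\lec\nu$ on $[0,t_\nu]$, Proposition~\ref{P.Rate} gives
\begin{equation}\label{key}
\Bigl|w(t,\xi(t))-\int_{t_\nu}^t\mathcal F\,ds\Bigr|\lec\sqrt\nu+\int_0^t\ninf w\,ds .
\end{equation}
By \eqref{Sb}, \eqref{F}, and the Gronwall inequality, for $\mu'=0$ we obtain
\[
\sup_{[0,T]}\ninf w\lec\sqrt\nu\Bigl(1+|\mu|+\sup_{[t_\nu,T]}\ninf{\nabla u'}\Bigr).
\]
The last factor is $O(\ell)$, and it is $O(1+|\mu|+\ninf{\nabla u_0})$ for Lipschitz data. Summing over dyadic viscosities, we see that $u^{\nu,0}$ converges uniformly to a limit $u^0$, and that (i) holds for this limit. By \eqref{main1} and the energy inequality, $u^0\in L^\infty(0,T;L^2\cap LL)$, and it solves \eqref{euler}.

For uniqueness, let $v$ and $v'$ be two solutions in this class; here constants may depend on their norms. The mollified field $v_\nu=e^{\nu\Delta}v$ satisfies $|\nabla v_\nu|\lec\ell$ and
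\[
\partial_tv_\nu-\nu\Delta v_\nu+\PP\div(v_\nu\otimes v_\nu)=\nu\PP\div S,\qquad S=\nu^{-1}\bigl(v_\nu\otimes v_\nu-e^{\nu\Delta}(v\otimes v)\bigr)-\nabla v_\nu=O(\ell^2),
\]
and the same holds for $v'_\nu$. By Lemma~\ref{L.Dif}, $\nrm{v_\nu-v'_\nu}_-\lec\ell^2\nu^{3/4-Ct}$. Letting $\nu\to0$ gives $v=v'$ on $[0,1/(2C)]$, and we iterate.

For (ii), let $\mu'=0$. We test \eqref{w} with $w$ and write $u=u'+w$ in the boundary term. The trace inequality $\nrm f_{L^2(\partial\Omega)}^2\lec\nrm f_{L^2}\nrm{\nabla f}_{L^2}$ and Young's inequality give
\begin{equation}\label{energy}
\frac d{dt}\nrm w_{L^2}^2+\nu\nrm{\nabla w}_{L^2}^2\le2\int|w\cdot\nabla u'||w|\,dx+C\nu\nrm{u'}_{H^1}^2+C\nu(1+\mu^4)\nrm w_{L^2}^2,
\end{equation}
with an absolute constant $C$. The same computation is valid for any $\nu'\in[0,2\nu]$ and $\mu\in\RR$. Since $u'$ solves the unforced equations in $\RR^3$, the last inequality in \eqref{nor1} implies $\nrm{u'}_{H^1}\lec\nrm{u_0}_{H^1}$. On $[0,t_\nu]$, we use $\int_0^{t_\nu}\ninf{\nabla u'}\,ds\lec1$. For $t\ge t_\nu$, the fields $X_j\cdot\nabla u'$ are bounded by \eqref{Xw}, and thus Proposition~\ref{P.Rate} gives $|w\cdot\nabla u'|\lec|w|+\sqrt\nu|\nabla u'|$. Hence $\nrm w_{L^2}\lec\sqrt\nu\nrm{u_0}_{H^1}$, and dyadic summation proves~(ii).

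For (iii), take $\nu'=\nu$, $\mu'=0$, and $\mu=A\ell$, so that $S=0$ and $b=-4\mu u$. Let $\xi(t_\nu)=x_0\in\partial\Omega$, where $u_0(x_0)\ne0$. This trajectory stays on $\partial\Omega$. For a constant horizontal vector $a$, we have $e^{R\Delta}\PP(a\delta)=(4\pi R)^{-1/2}a$ on $\partial\Omega$. Using $[u]_{1/2}\lec1$ and \eqref{K0}, we find
\[
\mathcal F=-4\mu\nu\bigl((4\pi R)^{-1/2}u(s,\xi(s))+O(R^{-1/4})\bigr),\qquad R=\nu(t-s).
\]
By (i) and the continuity of $u^0$, we may fix $t>0$ so that $|u(s,\xi(s))-u_0(x_0)|\le|u_0(x_0)|/2$ for $t_\nu\le s\le t$ and all small $\nu$. Then $|\int_{t_\nu}^t\mathcal F\,ds|\ge c\ell\sqrt\nu$, with $c>0$ depending on $u_0$. By \eqref{key}, after decreasing $c$, we have $\sup_{[0,T]}\ninf{u^{\nu,\mu}-u^{\nu,0}}\ge c\ell\sqrt\nu$ for small $\nu$. The triangle inequality gives~(iii).
\end{proof}

\section{Loss of the uniform bounds beyond the log-Lipschitz class}\label{sec.opt}

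Here we prove Theorem~\ref{T04}. All vector fields in this section are symmetric. We start with an unstable shear flow $U(y)e_1$, where $y\in\RR$ is a vertical variable. Let $\div_k$ and $\PP_k$ be the divergence and the Leray projector associated with $(ik,0,\partial_y)$, and set
\[
\mathcal L_kW=-\PP_k\div_k(Ue_1\otimes W+W\otimes Ue_1).
\]

\begin{Lemma}\label{L.lin}
There exist an even $U\in C_c^\infty(\RR)$ with $\int_0^\infty U\,dy=0$, and numbers $k>0$ and $0<\lambda\le\lambda^*<2\lambda$, such that the following hold.
\begin{itemize}
\item[i.] The operator $\mathcal L_k$ has an eigenvalue $-ikc$ with real part $\lambda$ and eigenfunction $(\partial_y\phi,0,-ik\phi)$. Here $\phi$ is odd, smooth, and exponentially decaying with all derivatives, and $\partial_y\phi(0)\ne0$.
\item[ii.] For $j\in\mathbb Z$, $p\in\mathbb N$, and $\epsilon>0$, we have $\nrm{e^{s\mathcal L_{jk}}}_{H^{p+1}\to H^p}\le C_{j,p,\epsilon}\,e^{(\min\{|j|\lambda,\lambda^*\}+\epsilon)s}$ for $s\ge0$.
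\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L.lin}]
For $k\ne0$, divergence-free fields have the form $W=(\partial_y\phi,W_2,-ik\phi)$, with $\phi$ odd. In terms of $\zeta=(\partial_y^2-k^2)\phi$, the operator $\mathcal L_k$ acts on them by
\[
(\zeta,W_2)\mapsto-ikU(\zeta,W_2)+(ik\phi\,\partial_y^2U,0).
\]
On divergence-free fields in $H^p$, it is thus a compact perturbation of a bounded operator whose spectrum is an imaginary segment. Its spectrum in the open right half-plane consists of isolated eigenvalues $-ikc$, with $W_2=0$ and
\begin{equation}\label{ray}
(U-c)(\partial_y^2-k^2)\phi=\phi\,\partial_y^2U,\qquad\phi(0)=0=\phi(\infty).
\end{equation}
A nonzero solution has the properties of $\phi$ listed in (i). Let $\lambda(k)=\lambda(-k)\ge0$ be the largest real part of the spectrum. It is independent of $p$, and the energy identity gives $\lambda(k)\le\ninf{\partial_yU}$. The generator being bounded, the semigroup on divergence-free fields is $O(e^{(\lambda(k)+\epsilon)s})$. For general $W$, the same bound holds with the loss of one derivative, since $\mathcal L_kW$ is divergence-free and $e^{s\mathcal L_k}W=W+\int_0^se^{\tau\mathcal L_k}\mathcal L_kW\,d\tau$. Finally, $\mathcal L_0W=-\partial_y(UW_3)e_1$, so that $e^{s\mathcal L_0}=I+s\mathcal L_0$. If $\lambda^*=\sup_k\lambda(k)$ is positive, the lemma follows upon choosing $k$ with $\lambda=\lambda(k)>\lambda^*/2$.

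It remains to find $U$, with $U|_{\RR_+}$ supported in $(0,2)$, for which \eqref{ray} has a nonzero solution with $k>0$ and $\operatorname{Im}c>0$. With $F=\phi/(U-c)$, the equation becomes
\[
\partial_yF=(U-c)^{-2}G,\qquad\partial_yG=k^2(U-c)^2F,\qquad(F,G)(0)=(0,1),
\]
and decay at infinity means that $d(c)=G(2)+kc^2F(2)$ vanishes. This makes sense for any bounded real $U$. If $U=1$ on $(0,1)$ and $U=-1$ on $(1,2)$, then, with $a=(1-c)^2$ and $b=(1+c)^2$,
\[
\frac{d(c)}{\cosh^2k}=1+\frac ba\tanh^2k+c^2\Bigl(\frac1a+\frac1b\Bigr)\tanh k\to\frac{(a+b)(b+c^2)}{ab}\qquad\text{as }k\to\infty .
\]
The limit vanishes at $c=i$. By the Hurwitz theorem, $d$ has a zero near $i$ for some large $k$. Now approximate this profile boundedly and almost everywhere by mean-zero functions in $C_c^\infty(0,2)$. The corresponding functions $d$ converge locally uniformly in $\operatorname{Im}c>0$, and a second use of the Hurwitz theorem gives the required profile.
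\end{proof}

Next, we place this flow in a thin layer and cut it off horizontally. Denote
\[
\NORM f_m=\nrm f_m+\nrm f_{m,\infty}+\nrm{\nabla f}_m+\sup_{x\ne\bar x\in\Omega}\frac{|f(x)-f(\bar x)|}{\sigma(|x-\bar x|)}+\sup_\Omega\frac{z|\nabla f|}{\sigma(z)} .
\]

\begin{Lemma}\label{L.inf}
For every $m\in\mathbb N$ and $\vartheta>0$, there are $t_*\in(0,\vartheta)$ and an Euler solution $u\in C([0,t_*];H^\infty(\RR^3))$ such that $\NORM{u(0)}_m\le\vartheta$ and $\nrm{\partial_1u(t_*)}_{L^\infty(\partial\Omega)}\ge1/\vartheta$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L.inf}]
Let $\ve,h\in(0,1)$ be small parameters with $\eta=\ve^m<h$. All constants below are independent of $\ve$ and $h$. We seek
\begin{equation}\label{ans}
u(t,x)=\ve L\,v\Bigl(Lt,x_\hh,\frac{kx_1}\ve,\frac z\ve\Bigr),\qquad L=\frac m{\lambda\vartheta}\log\frac1\ve,
\end{equation}
where $v=v(s,x_\hh,\theta,y)$ is $2\pi$-periodic in $\theta$. Let $\div^\ve$ and $\PP^\ve$ correspond to $\nabla^\ve=(\ve\partial_1+k\partial_\theta,\ve\partial_2,\partial_y)$. Then $u$ is an $H^\infty$ solution of the Euler equations if $v$ takes values in $H^\infty(\RR^2\times\mathbb T\times\RR)$ and
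\begin{equation}\label{prof}
\partial_sv+B^\ve(v,v)=0,\qquad\div^\ve v=0,\qquad B^\ve(f,g)=\PP^\ve\div^\ve(f\otimes g).
\end{equation}
The orthogonal projection $\PP^\ve$ commutes with derivatives, and $v\cdot\nabla^\ve$ is skew-symmetric. Therefore the usual energy method applies to \eqref{prof} in $H^6$, uniformly in $\ve$, and higher regularity persists while the $H^6$ norm is bounded.

Fix $\chi,\psi\in C_c^\infty(\RR^2;[0,1])$ with $\psi=1$ near the origin and $\chi=1$ on the support of $\psi$. We prescribe
\[
v(0)=\bigl(\partial_y\Psi,0,-(\ve\partial_1+k\partial_\theta)\Psi\bigr),\qquad\Psi=\chi(x_\hh)\int_0^yU+\eta\,\psi(x_\hh)\operatorname{Re}(e^{i\theta}\phi(y)).
\]
Define $s_*$ by $\eta e^{\lambda s_*}=h$. Then $s_*<(m/\lambda)\log(1/\ve)$, so $t_*=s_*/L<\vartheta$.

\medskip\noindent\texttt{Step~1.} An approximate solution.

The symbol of $\PP\div$ is homogeneous of degree one and smooth away from the origin, and hence globally Lipschitz. Thus $B^\ve=B^0+\ve\mathcal R^\ve$, where $\mathcal R^\ve\colon H^{p+1}\times H^{p+1}\to H^p$ is bounded uniformly in $\ve$, for $p\ge2$. The field $v_{00}=\chi Ue_1$ satisfies $B^0(v_{00},v_{00})=0$. Since $B^0$ acts pointwise in $x_\hh$, we have $B^0(v_{00},f)+B^0(f,v_{00})=-\chi\mathcal Lf$, where $\mathcal L$ acts on the $j$-th harmonic in $\theta$ as $\mathcal L_{jk}$.

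Write $v(0)=\sum\eta^a\ve^bv_{ab}(0)$, where only $a,b\in\{0,1\}$ occur. For integers $a,b\ge0$ with $a+b\ge1$, define $v_{ab}$ recursively by
\begin{equation}\label{vab}
\partial_sv_{ab}-\chi\mathcal Lv_{ab}=-\sum B^0(v_{a_1b_1},v_{a_2b_2})-\sum\mathcal R^\ve(v_{a_1b_1},v_{a_2b_2}).
\end{equation}
In both sums $a_1+a_2=a$. In the first, $b_1+b_2=b$ and neither factor is $v_{00}$, while in the second, $b_1+b_2=b-1$. With $\bar\lambda=\lambda/(2m)$, we claim that $v_{ab}$ contains only harmonics $|j|\le a$ and that
\begin{equation}\label{vabb}
\nrm{v_{ab}(s)}_{H^p}\le C_{a,b,p}\,e^{(a\lambda+b\bar\lambda)s}\qquad\text{for all }p .
\end{equation}
This is clear for $v_{00}$ and for $v_{10}=\psi\operatorname{Re}(e^{i\theta-ikcs}(\partial_y\phi,0,-ik\phi))$. In all other cases, $\min\{a\lambda,\lambda^*\}<a\lambda+b\bar\lambda$. On the $j$-th harmonic, $e^{s\chi\mathcal L}$ obeys the bound in Lemma~\ref{L.lin}(ii), with a finite loss of derivatives. Indeed, $0\le\chi\le1$, and derivatives in $x_\hh$ only produce powers of $s\mathcal L$. Hence \eqref{vabb} follows from \eqref{vab} and the Duhamel formula, by induction on $a+b$.

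Let $v^J=\sum_{a+b\le J}\eta^a\ve^bv_{ab}$, where $J\ge2$, and $q=\eta e^{\lambda s}+\ve^{1/2}$. On $[0,s_*]$, we have $\ve e^{\bar\lambda s}\le\ve^{1/2}$, and so $\partial_sv^J+B^\ve(v^J,v^J)=O(q^{J+1})$ in every $H^p$. We apply $I-\PP^\ve$ and integrate in time. Since $s_*\ve^{1/2}\lec1$, we get $(I-\PP^\ve)v^J=O(q^J)$. Thus $\tilde v=\PP^\ve v^J$ satisfies $\tilde v(0)=v(0)$ and
\[
\nrm{\partial_s\tilde v+B^\ve(\tilde v,\tilde v)}_{H^6}\le C_Jq^J,\qquad\nrm{\tilde v-v_{00}-\eta v_{10}}_{H^7}\le C_J(h^2+\ve^{1/2}).
\]

\medskip\noindent\texttt{Step~2.} The exact solution.

As long as $\nrm{v-\tilde v}_{H^6}\le1$ and $\nrm{\tilde v-v_{00}}_{H^7}\le1$, the energy estimate gives
\[
\frac d{ds}\nrm{v-\tilde v}_{H^6}\le C_0\nrm{v-\tilde v}_{H^6}+C_Jq^J,
\]
with $C_0$ independent of $J$. Fix $J\ge2+2C_0m/\lambda$. Then $J\lambda>C_0$ and $e^{C_0s_*}\ve^{J/2}\le\ve$, so that $\nrm{v-\tilde v}_{H^6}\lec h^J+\ve$. For small $h$ and $\ve$, a continuity argument shows that $v$ exists on $[0,s_*]$ and
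\[
\nrm{v-v_{00}-\eta v_{10}}_{H^6}\lec h^2+\ve^{1/2}.
\]
At time $t_*$, at boundary points near the origin, we therefore have
\[
L^{-1}\partial_1u_1=k\eta\operatorname{Re}\bigl(ie^{ikx_1/\ve-ikcs_*}\partial_y\phi(0)\bigr)+O(h^2+\ve^{1/2}).
\]
The first term oscillates in $x_1$ with amplitude $kh|\partial_y\phi(0)|$. Fixing $h$ small, we conclude that $\nrm{\partial_1u(t_*)}_{L^\infty(\partial\Omega)}\ge Lkh|\partial_y\phi(0)|/2$ for small $\ve$, and this tends to infinity with~$L$.

It remains to estimate the datum. It has compact support in $x_\hh$ and decays exponentially in $z/\ve$, and its oscillating part carries the factor $\eta=\ve^m$. Hence the first three terms of $\NORM{u(0)}_m$ are $O(L\ve^{1/2})$. Moreover, $|u(0)|\lec\ve L$ and $|\nabla u(0)|\lec L\min\{1,\ve/z\}$. The monotonicity assumptions on $\sigma$ give $\min\{r,\ve\}/\sigma(r)\le\ve/\sigma(\ve)$ for all $r>0$, so the last two terms are $O(\ve L/\sigma(\ve))$. By \eqref{sigma}, this tends to zero along a sequence $\ve\to0$.
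\end{proof}

\begin{proof}[Proof of Theorem~\ref{T04}]
Starting from $v_0=0$ and $\tau_0=\nu_0=1$, we construct Euler solutions $v_n\in C([0,\tau_n];H^\infty(\RR^3))$ and viscosities $\nu_n$. Given these at step $n-1$, let $u$ and $\tau_n=t_*$ be provided by Lemma~\ref{L.inf} with $m=n$ and
\[
\vartheta\le\min\{\tau_{n-1},2^{-n}\nu_{n-1}\},\qquad1/\vartheta>n+1+\sup_{[0,\tau_{n-1}]}\ninf{\nabla v_{n-1}} .
\]
As $d\to\infty$, the sum $v_{n-1}+u(\cdot-de_1)$ remains bounded in $C([0,\tau_n];H^4)$ and solves the Euler equations with an error tending to zero in $C([0,\tau_n];H^3)$. By the $H^3$ energy estimate, for large $d$ the Euler solution $v_n$ with the same initial value is smooth on $[0,\tau_n]$ and close to this sum in $C^1$. Hence
\begin{equation}\label{vn}
\NORM{v_n(0)-v_{n-1}(0)}_n\le2^{-n}\nu_{n-1},\qquad\nrm{\partial_1v_n(\tau_n)}_{L^\infty(\partial\Omega)}>n .
\end{equation}

Let $\Sigma=(0,\tau_n)\times\partial\Omega$. The set of $f\in L^2(\Sigma)$ with $|\partial_1f|\le n$ is closed and does not contain $v_n$. It is therefore at a distance $\rho_n>0$ from $v_n$. Let $u^{\nu,\mu}$ be any strong solution on $[0,\tau_n]$ with $\nu\le1$, $|\mu|\le\nu^{-1/4}$, and $\nrm{u^{\nu,\mu}(0)-v_n(0)}_{L^2(\Omega)}\le\nu$. By \eqref{energy}, with $u'=v_n$ and $\nu'=0$, the difference $w=u^{\nu,\mu}-v_n$ satisfies
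\[
\sup_{[0,\tau_n]}\nrm w_{L^2}^2+\nu\int_0^{\tau_n}\nrm{\nabla w}_{L^2}^2\,dt\le C_n\nu,
\]
where $C_n$ depends only on $v_n$. The trace inequality gives $\nrm w_{L^2(\Sigma)}^2\le2C_n\sqrt\nu$. We choose $\nu_n\le\nu_{n-1}/2$ such that $2C_n\sqrt{\nu_n}<\rho_n^2$. Then no such solution with $\nu=\nu_n$ satisfies $|\partial_1u^{\nu,\mu}|\le n$ on $\Sigma$. This completes step~$n$.

By \eqref{vn}, the data $v_n(0)$ converge in every norm $\NORM\cdot_m$. Their limit $u_0$ is divergence-free and tangent to $\partial\Omega$, with $\NORM{u_0}_1\le1$ and $\nrm{u_0-v_n(0)}_{L^2(\Omega)}\le\nu_n$ for all $n$. It thus has all the asserted properties.
\end{proof}

\end{document}
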